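# ASYMPTOTIC INFERENCE FOR ASSOCIATION MODELS UNDER ARBITRARY SAMPLING DESIGNS

Claude

*Autonomous unpublished manuscript*

In a semiparametric association model, likelihood inference for the odds ratio parameter is known to be invariant under conditional sampling when the design has a fixed finite number of points. We extend this to arbitrary designs, where every observation may carry its own nuisance parameter, and to unconditional sampling. The maximum likelihood estimate is asymptotically normal with the efficient covariance matrix once an explicit critical moment order is exceeded. Below this order the estimate need not be $\sqrt n$-consistent. For log-bilinear association the order depends on the rank of the parameter matrix and is optimal for every rank $r\ge2$. A trimmed estimate is efficient under any moment order above two.

**1. Introduction and outline.** A case-control study samples the covariates $X$ at prescribed values of an outcome $Y$, although interest lies in the regression of $Y$ on $X$. Prentice and Pyke [14] showed that the slopes of a logistic regression may nevertheless be analysed with the prospective likelihood; see also Scott and Wild [16]. Osius [13] extended this to *association models*, which prescribe the log-odds ratio function $\psi_\theta(x,y)$ and leave both marginal distributions free. The leading case is the *log-bilinear* model

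$$\psi_\theta(x,y)=z^T\theta v,\qquad z=h_X(x),\quad v=h_Y(y).\tag{1.1}$$

His main result (Theorem 5 of [13] and its corollary) is that the maximum likelihood estimate is asymptotically normal, with the same estimated covariance matrix whichever variable is conditioned upon. The design must consist of a fixed finite set of $y$-values in fixed proportions. For (1.1), third moments of $z$ are assumed.

This excludes designs with a growing number of points, and in particular any random sample from a continuous pair $(X,Y)$. One would like the theorem to hold for every design under moment assumptions of the same low order. We show that this is false, and determine what is needed instead. Put

$$m^*(\delta)=\tfrac12\Big[\delta+2+\sqrt{(\delta+2)^2+8\delta^2}\Big].\tag{1.2}$$

Suppose that $z$ and $v$ have moments of orders $a$ and $b$, let $1/m=1/a+1/b$, and let $r$ be the rank of the true parameter in (1.1). Then normality and invariance hold *for every nondegenerate design* if $m>m^*(r/2)$. For $r=0,1,2,3,4$ the critical orders are

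$$2,\qquad 2.686\ldots,\qquad 3.561\ldots,\qquad 4.5,\qquad 5.464\ldots.$$

For each $r\ge2$ and $2<m<m^*(r/2)$ there is a distribution for which the estimate is not $\sqrt n$-consistent. The positive result is a special case of a theorem for general, possibly nonlinear, association models. That theorem involves a growth exponent $\delta$, and its threshold (1.2) is optimal for every $\delta>0$.

Franke and Osius [7] gave further representations of the invariant covariance matrix. Likelihood theory with a continuous outcome was developed by Luo and Tsai [11] and by Huang and Rathouz [9]. Closest to our setting are Chen, Rader and Li [4], who treat odds ratio models with several nonparametric components. The fitted table is an entropic optimal transport plan, for which González-Sanz and Hundrieser [8] obtained limit theorems under bounded costs. Conditioning on both margins is studied by Sei and Yano [17] and, again for bounded costs, by Duan, Lyu and Powell [5]. As far as we know, the normality results in this literature rest on boundedness conditions, and no critical moment order has been identified for the odds ratio estimate.

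Section 2 describes the estimate. Section 3 gives its asymptotic distribution, first in general and then for log-bilinear association. Section 4 treats sharpness and trimming, and Section 5 lists what remains open. All proofs are in the Appendix.

**2. Estimation under an arbitrary design.** Let $\theta^\circ\in\mathbb R^S$ be the true parameter and $\psi=\psi_{\theta^\circ}$. With respect to a $\sigma$-finite measure $\nu_X$ on $\Omega_X$, the conditional density of $X$ given $Y=y$ is

$$p(x\mid y)=\exp[\beta(x)+\psi(x,y)-\varepsilon(y)],$$

where $\beta$ is unknown and $\varepsilon(y)$ is a normalizing constant. A *design* is any list $y_1,\dots,y_n$. We observe independent $X_j$ with densities $p_j=p(\cdot\mid y_j)$. The design, $\beta$ and $\nu_X$ may all depend on $n$. The profile of the reverse conditional log-likelihood is

$$\ell(\theta)=\max_{\gamma\in\mathbb R^n}\sum_i\Big[\gamma_i+\psi_\theta(X_i,y_i)-\log\sum_j e^{\gamma_j+\psi_\theta(X_i,y_j)}\Big].$$

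Tied design points receive equal intercepts, so up to a constant this is the profile of the likelihood in [13].

A *scaling* of a matrix multiplies its rows and columns by positive numbers. By Sinkhorn's theorem [18], a positive matrix has exactly one scaling with prescribed positive row and column totals of equal sum. By the implicit function theorem, this scaling depends smoothly on the entries and the totals. Let $D(\theta)$ be the doubly stochastic scaling of $(e^{\psi_\theta(X_i,y_j)})$. Then $\ell(\theta)=\sum_i\log D_{ii}(\theta)$.

We identify a function $F(x,y_j)$, or $F(x,j)$, with the matrix $F_{ij}=F(X_i,j)$, and write $\langle F,\Gamma\rangle=\sum_{ij}F_{ij}\Gamma_{ij}$. Functions $\alpha(x)+\gamma_j$ are called *additive*. For a finite measure or positive matrix $\lambda$, the *residual* of $F$ is $F$ minus its $L^2(\lambda)$-projection on the closed span of the additive functions. For vector-valued $F$, let $V(F\mid\lambda)$ be the Gram matrix of the residuals of its components.

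Dots denote derivatives in $\theta$, and $\mathbb I$ is the identity matrix. Since the totals of $D(\theta)$ are constant, the derivative of $\log D(\theta)$ is the residual of $\dot\psi_\theta$ under $D(\theta)$. Hence the score and the observed information are

$$U(\theta)=\langle\dot\psi_\theta,\mathbb I-D(\theta)\rangle,\qquad J(\theta)=V(\dot\psi_\theta\mid D(\theta))-\langle\ddot\psi_\theta,\mathbb I-D(\theta)\rangle.$$

By block inversion, $J^{-1}(\hat\theta)$ is the covariance estimate $[\mathbf J^{-1}(\hat{\boldsymbol\lambda})]_{\theta\theta}$ of [13]. Exchanging $X$ and $Y$ only transposes $D(\theta)$. Thus $\ell$, $U$ and $J$ do not depend on the sampling scheme, and each result below has a dual for sampling conditional on $X$.

Finally, let $\pi(dx,j)=p_j(x)\nu_X(dx)$, a measure of mass $n$. The efficient information per observation is

$$I_n=n^{-1}V(\dot\psi_{\theta^\circ}\mid\pi).$$

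**3. Asymptotic normality.** All constants in the following conditions are independent of $n$.

CONDITION (S). On a ball around $\theta^\circ$, $\psi_\theta$ is thrice continuously differentiable in $\theta$, with

$$\|\dot\psi_\theta\|\le f(x)g(y),\qquad \|\ddot\psi_\theta\|+\|\dddot\psi_\theta\|\le w_X(x)+w_Y(y).$$

Here $f,g\ge1$, and $w_X,w_Y\ge0$ are uniformly integrable under the measures $\pi/n$.

CONDITION (M). For some $a,b\in(2,\infty]$ with $1/a+1/b=1/m$ and $2<m<\infty$, the norms of $f$ in $L^a(\pi/n)$ and of $g$ in $L^b(\pi/n)$ are at most $C_0$.

CONDITION (R). There are $\delta\ge0$ and $C_1\geq 1$ with the following property. For all $s,t\ge1$ there are $k\le C_1(st)^\delta$ pairs of nonnegative measurable functions $\phi_u,\chi_u$ such that

$$e^{\psi(x,y_j)}\le\sum_{u=1}^k\phi_u(x)\chi_u(y_j)\le C_1e^{\psi(x,y_j)}\qquad\text{if } f(x)\le s,\ g(y_j)\le t.$$

CONDITION (I). The smallest eigenvalue of $I_n$ has a positive lower limit.

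Condition (R) asks for a factorization only up to a constant factor. It holds with $\delta=0$ if $\psi$ is bounded, and also if the number of distinct design points is bounded.

THEOREM 1 (Normality). *Assume Conditions* (S), (M), (R) *and* (I).

(a) *There is a consistent sequence $\hat\theta$ which, with probability tending to one, is a local maximizer of $\ell$, and is the unique global maximizer if $\psi_\theta$ is affine in $\theta$. Moreover, $J(\theta_n)/n-I_n\to0$ in probability for every consistent sequence $\theta_n$.*

(b) *If $m>m^*(\delta)$, then every consistent $\hat\theta$ with $U(\hat\theta)=o_P(\sqrt n)$ satisfies*

$$(nI_n)^{1/2}(\hat\theta-\theta^\circ)\xrightarrow{\mathcal L}N(0,\mathbb I),\qquad J(\hat\theta)^{1/2}(\hat\theta-\theta^\circ)\xrightarrow{\mathcal L}N(0,\mathbb I).$$

The designs need not converge. In the setting of [13] we have $\delta=0$ and $b=\infty$, and Conditions (MC) and (R2) of that paper imply ours with $m=3$. Since $m^*(0)=2$, any order above two already suffices there.

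COROLLARY (Unconditional sampling). *Let $(X_i,Y_i)$ be an independent sample from $P$. Assume* (S) *and* (M) *with $P$ in place of $\pi/n$, assume* (R) *for all $y\in\Omega_Y$, and let $I=V(\dot\psi_{\theta^\circ}\mid P)$ be positive definite. Then $I_n\to I$ in probability and Theorem 1 holds. In particular, if $m>m^*(\delta)$,*

$$\sqrt n(\hat\theta-\theta^\circ)\xrightarrow{\mathcal L}N(0,I^{-1}).$$

The additive functions span the nuisance tangent space, so $I^{-1}$ is the semiparametric information bound.

*Log-bilinear association*: In model (1.1), Condition (S) holds with $f=1+\|z\|$, $g=1+\|v\|$ and $w_X=w_Y=0$. Only the moments remain to be checked.

THEOREM 2 (Log-bilinear association). *Let $\theta^\circ$ have rank $r$. Then Condition* (R) *holds with $\delta=r/2$. Suppose further that* (M) *holds, that the population is fixed with $h_X(X)$ not concentrated on a hyperplane, and that the empirical covariance matrices of $h_Y(y_1),\dots,h_Y(y_n)$ have eigenvalues bounded away from zero. Then* (I) *holds, and Theorem 1*(b) *applies whenever $m>m^*(r/2)$.*

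For a univariate outcome we have $r\le1$ and $m^*(1/2)<3$. The third moments of [13], averaged over the design, therefore suffice for every bounded nondegenerate design.

**4. Sharpness and trimming.** The threshold (1.2) is attained already under unconditional sampling from a fixed distribution.

THEOREM 3 (Sharpness). *Let $\delta>0$ and $2<m<m^*(\delta)$.*

(a) *There are a model, affine in $\theta$, and a distribution $P$ which satisfy the assumptions of the Corollary with $a=b=2m$, and for which the following holds. For some $\eta>0$ and along a sequence of sample sizes, the maximum likelihood estimate satisfies*

$$P\{\|\hat\theta-\theta^\circ\|>n^{-1/2+\eta}\}\to1.$$

(b) *If $\delta=r/2$ with an integer $r\ge2$, the model may be taken to be* (1.1), *with an $(r+1)\times(r+1)$ parameter of rank $r$.*

By Theorem 1(a), the coverage of Wald regions then tends to zero along this sequence. Conditioning on the $Y_i$ gives the same failure for conditional sampling. For example, seven moments of both $z$ and $v$ are not enough when $r=2$.

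The defect can be removed by discarding extreme observations, which does not change the odds ratios.

THEOREM 4 (Trimming). *In model* (1.1) *assume* (I), *and* (M) *with any $m>2$. Compute $\hat\theta$ and $J$ from the observations with $\|z\|\le\log n$ and $\|v\|\le\log n$. Then, whatever the rank of $\theta^\circ$, both limits in Theorem 1*(b) *hold, with the information $I_n$ of the untrimmed design.*

**5. Discussion.** The bias behind Theorem 3 has two sources. Sparsely sampled regions in the far tail act like matched pairs, and each contributes a bounded bias of Neyman–Scott type [12]. A long, well sampled chain at an intermediate distance amplifies their sum. The two error terms in (A.5) below show that nothing worse can occur.

We do not decide the borderline case $m=m^*(\delta)$. For log-bilinear association of rank one we prove only sufficiency. The examples have $a=b$, and in the log-bilinear case a singular $\theta^\circ$. Smaller orders may therefore suffice for unequal exponents or for parameters of full rank.

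## APPENDIX: PROOFS

**A.1. Four lemmas.** Put $\mu=\sum_jp_j\nu_X$ and $\kappa_j=p_j/\sum_lp_l$, so that $\pi(dx,j)=\kappa_j(x)\mu(dx)$. The matrix $Q=(\kappa_j(X_i))$ has unit row sums, and $D=D(\theta^\circ)$ is its doubly stochastic scaling. For any nonrandom integrable $F$,

$$E\langle F,Q\rangle=E\langle F,\mathbb I\rangle=\int F\,d\pi.$$

The effective number of nuisance parameters is

$$N=\int\|\kappa\|^2d\mu=E\sum_{ij}Q_{ij}^2\ge1.$$

Call a finite measure $\lambda$ *$(k,C)$-covered* on a product set $A$ if there are $k$ product measures with $\lambda\le\sum_u\lambda_u\le C\lambda$ on $A$. Scaling preserves this property.

LEMMA A.1. *If $\pi$ is $(k,C)$-covered on $A$, then $N\le C^2k+\pi(A^c)$.*

PROOF. We have $N=\int\kappa_j(x)\,\pi(dx,j)$, and $A^c$ contributes at most $\pi(A^c)$. Let $\phi_u(x)\chi_{uj}$ be the density of $\lambda_u$, set to zero off $A$, and let $\chi_{u+}=\sum_j\chi_{uj}$. On $A$, the Cauchy–Schwarz inequality gives

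$$\kappa_jp_j\le C\frac{(\sum_u\phi_u\chi_{uj})^2}{\sum_u\phi_u\chi_{u+}}\le C\sum_u\phi_u\chi_{uj}\frac{\chi_{uj}}{\chi_{u+}}.$$

Integrate, use $\int\phi_u\chi_{uj}\,d\nu_X\le C$, and sum over $j$. □

The next lemma replaces a spectral gap assumption. It uses the classical fact that a unit electrical current carries one unit across each potential level. Part (b) differentiates along a path of marginals, in the spirit of [3].

LEMMA A.2. *Let $\lambda$ be $\pi$ or a positive matrix, $(k,C)$-covered on $A$. Let $|F|\le1$, with $F=0$ off $A$.*

(a) *The projection of $F$ can be written as $\alpha(x)+\gamma_j$ with $|\alpha|,|\gamma_j|\le17Ck$.*

(b) *If $\Gamma^0,\Gamma^1$ are scalings of the matrix $\lambda$, and $\Delta$ is the sum of the absolute differences of their row and column totals, then $|\langle F,\Gamma^1-\Gamma^0\rangle|\le17Ck\Delta$.*

PROOF. (a) Let a bar denote the conditional mean given $x$ under $\lambda$. Define $\mathbf L$ by $\varphi^T\mathbf L\varphi=\int(\varphi_j-\bar\varphi(x))^2d\lambda$. Its kernel consists of the constants. The normal equations are $\alpha=\bar F-\bar\gamma$ and

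$$\gamma^T\mathbf L\varphi=\int F\,(\varphi_j-\bar\varphi)\,d\lambda\qquad\text{for all }\varphi.$$

Normalize $\gamma_1=0$, fix $l$, and solve $\mathbf L\varphi=e_l-e_1$. Then $|\gamma_l|\le\int_A|\varphi_j-\bar\varphi|\,d\lambda$. For each real $t$,

$$\int(\varphi_j-\bar\varphi)\big(1\{\varphi_j>t\}-1\{\bar\varphi>t\}\big)d\lambda=1_{\{\varphi>t\}}^T\mathbf L\varphi\le1,$$

and the same holds with $\ge t$ in place of $>t$. Both integrands are nonnegative. Hence the integral of $|\varphi_j-\bar\varphi|$ over the set where $t$ lies weakly between $\varphi_j$ and $\bar\varphi$ is at most 2.

Under $\lambda_u$, restricted to $A$ and normalized, $\xi=\bar\varphi(x)$ and $\xi'=\varphi_j$ are independent. They satisfy, for every $t$,

$$E\big[|\xi-\xi'|\,1\{t\text{ between }\xi,\xi'\}\big]\le\Phi:=2C/\lambda_u(A).$$

Let $t_0,t_0'$ be medians of $\xi,\xi'$. Taking $t=t_0'$ gives $E|\xi-t_0'|\le2\Phi$. Similarly $E|\xi'-t_0|\le2\Phi$, and $|t_0-t_0'|\le2E|\xi-t_0'|\le4\Phi$. So $E|\xi-\xi'|\le8\Phi$. Summing over $u$ yields $|\gamma_l|\le16Ck$, and $|\alpha|\le1+16Ck$.

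(b) Interpolate the totals linearly, and let $\Gamma^t$ be the corresponding scalings. The derivative $\Gamma'$ in $t$ equals $\Gamma^t$ times an additive function. Therefore $\langle F,\Gamma'\rangle=\langle\alpha+\gamma,\Gamma'\rangle$, where the projection is taken under $\Gamma^t$. By (a) this is at most $17Ck\Delta$ in absolute value. □

Write $\mathcal K(\Gamma\mid Q)=\sum\Gamma_{ij}\log(\Gamma_{ij}/Q_{ij})$. The next proof uses the random-order entropy bound of Radhakrishnan [15], in the weighted form of Anari and Rezaei [1].

LEMMA A.3. *For $n\ge2$, $E\,\mathcal K(D\mid Q)\le CN\log n$ with a universal constant $C$.*

PROOF. Let $\sigma$ be an independent uniform permutation and $W_i=X_{\sigma(i)}$. Permute the rows of $Q$ and $D$ accordingly, so that $Q_{ij}=P\{\sigma(i)=j\mid W_i\}$. The matrix $M_{ij}=P\{\sigma(i)=j\mid W\}$ is doubly stochastic. Since $\log(D/Q)$ is additive,

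$$\mathcal K(M\mid Q)=\mathcal K(M\mid D)+\mathcal K(D\mid Q)\ge\mathcal K(D\mid Q).$$

Given $\sigma$, the $W_i$ are independent, and the law of $W_i$ depends only on $\sigma(i)$. So the mutual information of $\sigma$ and $W$ is at most the sum of those of $\sigma(i)$ and $W_i$. With $\log n!\ge n\log n-n$, this gives, for the Shannon entropy $H$,

$$H(\sigma\mid W)\ge\sum_iH(\sigma(i)\mid W_i)-n.$$

For an upper bound, fix $W$ and reveal the $\sigma(i)$ at independent uniform times. Predict $\sigma(i)$ with probabilities proportional to $M_{ij}$ on the unused columns. Given $\sigma(i)=j$ and its time $1-t$, each other column is unused with probability $t$. By Jensen's inequality, the expected logarithm of the normalizing sum is at most

$$\int_0^1\log[M_{ij}+t(1-M_{ij})]\,dt=-1+\frac{M_{ij}\log(1/M_{ij})}{1-M_{ij}}\le-1+M_{ij}\log\frac e{M_{ij}}.$$

With $\omega(t)=t^2\log(e/t)$, the chain rule and Gibbs' inequality now give

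$$H(\sigma\mid W)\le\sum_iH(\sigma(i)\mid W)-n+E\sum_{ij}\omega(M_{ij}).$$

Comparing the two bounds yields $E\,\mathcal K(M\mid Q)\le E\sum\omega(M_{ij})$.

If $M_{ij}\le e^3Q_{ij}$, then $\omega(M_{ij})\le e^6\omega(Q_{ij})$. Otherwise

$$\omega(M_{ij})\le M_{ij}\le\tfrac12\big[M_{ij}\log(M_{ij}/Q_{ij})-M_{ij}+Q_{ij}\big].$$

The brackets are nonnegative for all $i,j$ and sum to $\mathcal K(M\mid Q)$, whose mean is finite. Hence $E\,\mathcal K(M\mid Q)\le2e^6E\sum\omega(Q_{ij})$. Finally, use $\omega(t)\le t^2\log(en^2)+\omega(n^{-2})$. □

Since $\sum(\sqrt{D_{ij}}-\sqrt{Q_{ij}})^2\le\mathcal K(D\mid Q)$, and $\langle F,\mathbb I-Q\rangle$ is a sum of independent terms with total mean zero, we have

$$\langle F,D-Q\rangle^2\le2\mathcal K(D\mid Q)\langle F^2,D+Q\rangle,\qquad E\langle F,\mathbb I-Q\rangle^2\le\int F^2d\pi.\tag{A.1}$$

The fitted intercepts may be far from the true ones. We therefore compare $D$ with a fit whose intercepts are constrained. Let $\hat c$ maximize

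$$\Lambda(c)=\sum_jc_j-\sum_i\log\sum_jQ_{ij}e^{c_j}$$

over $[-1,1]^n$, and put $D^0_{ij}=Q_{ij}e^{\hat c_j}/\sum_lQ_{il}e^{\hat c_l}$.

LEMMA A.4. *We have $\sum_j|D^0_{+j}-1|=O_P(N\log n)$. If $h$ is nonrandom, $|h|\le1$, and $h$ is orthogonal to the additive functions in $L^2(\pi)$, then $\langle h,D^0\rangle=O_P(N\log n)$.*

PROOF. Put $\mathbf L(x)=\operatorname{diag}\kappa(x)-\kappa(x)\kappa(x)^T$ and $\hat{\mathbf L}=\sum_i\mathbf L(X_i)$. Then $\mathbf L=E\hat{\mathbf L}=\mathbb I-\mathbf K$, where $\mathbf K=\int\kappa\kappa^Td\mu$ is positive semidefinite with trace $N$. At most $2N$ eigenvalues of $\mathbf K$ exceed $1/2$. Call the corresponding eigenvectors *slow*.

Tilting by $c\in[-1,1]^n$ changes variances by a factor of at most $e^2$. The optimality conditions give $\hat c^T\nabla\Lambda(\hat c)=\|\nabla\Lambda(\hat c)\|_1=\sum_j|D^0_{+j}-1|$. Expanding $\Lambda(0)=0$ about $\hat c$, we obtain

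$$\sum_j|D^0_{+j}-1|+\tfrac12e^{-2}\,\hat c^T\hat{\mathbf L}\hat c\le\Lambda(\hat c)\le\max_{\mathbb R^n}\Lambda=\mathcal K(D\mid Q).\tag{A.2}$$

Lemma A.3 gives the first claim.

Next we compare $\hat{\mathbf L}$ with $\mathbf L$. Let $\tau(x)=\sup\{c^T\mathbf L(x)c:c^T\mathbf Lc\le1\}$. Splitting $c$ into its slow part and the rest gives

$$\tau(x)\le2\tau'(x)+4\max_j\kappa_j(x).$$

Here $\tau'(x)$ is the sum of $e^T\mathbf L(x)e$ over the nonconstant slow eigenvectors, normalized by $e^T\mathbf Le=1$. As $\int\tau'd\mu\le2N$ and $\int\max_j\kappa_j^2\,d\mu\le N$, Markov's inequality gives $\mu\{\tau>1/B\}\le72B^2N$ for $B=20\log n$.

The matrix Bernstein inequality [19] states that a sum of independent centered symmetric $n\times n$ matrices has norm above $t$ with probability at most $2n\exp[-t^2/(2\varsigma^2+2Rt/3)]$. Here $R$ bounds the norms of the summands and $\varsigma^2$ bounds the norm of the sum of their expected squares. Apply it to the centered versions of

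$$\mathbf L^{-1/2}\mathbf L(X_i)\mathbf L^{-1/2}\,1\{\tau(X_i)\le1/B\},$$

using generalized inverses, with $R=\varsigma^2=1/B$ and $t=1/2$. With probability tending to one,

$$c^T\hat{\mathbf L}c\ge\tfrac12c^T\mathbf Lc-72B^2N\qquad\text{for all }c\in[-1,1]^n.$$

By (A.2), $\hat c^T\mathbf L\hat c=O_P(N\log^2n)$.

Now put $\zeta_j=\sum_iQ_{ij}h_{ij}$. Orthogonality gives $\sum_j\kappa_j(x)h(x,j)=0$ and $E\zeta=0$. Consequently $\sum_j\zeta_j=0$, and by independence

$$E(\zeta^Tc)^2\le c^T\mathbf Lc\quad\text{for all }c,\qquad E\|\zeta\|^2\le N.\tag{A.3}$$

Using the first bound on the slow eigenvectors and the second on the others gives $E\,\zeta^T\mathbf L^{-1}\zeta\le4N$. So $\zeta^T\hat c=O_P(N\log n)$.

Finally, expand the tilted mean of $h$ in each row. The second derivative is a third joint cumulant, bounded by twice the tilted variance of $\hat c$. Thus $|\langle h,D^0\rangle-\zeta^T\hat c|\le e^2\hat c^T\hat{\mathbf L}\hat c$, and (A.2) completes the proof. □

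**A.2. Proof of Theorem 1.** For $\rho\ge1$ let $A_\rho=\{f\le C_0\rho^{m/a},\ g\le C_0\rho^{m/b}\}$. On $A_\rho$ we have $fg\le C_0^2\rho$. By (R), both $\pi$ and $D$ are $(C\rho^\delta,C_1)$-covered there. By (M), $\pi(A_\rho^c)\le2n\rho^{-m}$. Lemma A.1 with $\rho=n^{1/(m+\delta)}$ gives

$$N\le Cn^{\delta/(m+\delta)}.$$

For every doubly stochastic $\Gamma$, Hölder's inequality yields

$$\langle f^2g^21_{A_\rho^c},\Gamma\rangle\le\Big(\sum_if_i^a\Big)^{2/a}\Big(\sum_jg_j^b\Big)^{2/b}\Big(\#\{f_i>C_0\rho^{m/a}\}+\#\{g_j>C_0\rho^{m/b}\}\Big)^{1-2/m},\tag{A.4}$$

with the usual reading for infinite exponents. The right side has mean at most $Cn\rho^{2-m}$. The same bound holds for the integral under $\pi$. Likewise $\sup_\Gamma\langle f^2g^2,\Gamma\rangle=O_P(n)$, and $I_n$ is bounded.

Fix a unit vector $s$. Put $T=s^T\dot\psi_{\theta^\circ}$ and $F=T1_{A_\rho}$, and let $h=F-\alpha-\gamma$ be the residual of $F$ under $\pi$. By Lemma A.2(a), the functions $\alpha$, $\gamma$ and $h$ are bounded by $C\rho^{1+\delta}$.

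*The score.* The rows of $D^0$ sum to one, so

$$\langle F,\mathbb I-D\rangle=\sum_ih_{ii}-\langle h,D^0\rangle+\sum_j\gamma_j(1-D^0_{+j})+\langle F,D^0-D\rangle.$$

By Lemmas A.2(b) and A.4, the last three terms are $O_P(\rho^{1+\delta}N\log n)$. To $T-F$ we apply (A.1), (A.4) and Lemma A.3. Together,

$$s^TU(\theta^\circ)=\sum_ih(X_i,i)+O_P\Big(\rho^{1+\delta}N\log n+\sqrt{n\rho^{2-m}N\log n}\Big).\tag{A.5}$$

With $\rho=n^\eta$, the remainder is $o_P(\sqrt n)$ provided

$$\frac{\delta}{(m+\delta)(m-2)}<\eta<\frac{m-\delta}{2(m+\delta)(1+\delta)}.$$

Such an $\eta$ exists exactly when $(m-2)(m-\delta)>2\delta(1+\delta)$, that is, when $m>m^*(\delta)$.

The $h(X_i,i)$ are then independent, centered and uniformly $o(\sqrt n)$. Their total variance is $\int h^2d\pi=ns^TI_ns+o(n)$, because $\int(T-F)^2d\pi=o(n)$. Passing to subsequences along which $I_n$ converges, Lindeberg's theorem gives

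$$(nI_n)^{-1/2}U(\theta^\circ)\xrightarrow{\mathcal L}N(0,\mathbb I).\tag{A.6}$$

For any $m>2$, applying (A.1) to $T$ itself gives $U(\theta^\circ)=O_P(\sqrt{nN\log n})=o_P(n/\log n)$.

*The information.* Let $\theta_n$ be consistent and $D_n=D(\theta_n)$. The function $\log(D_n/D)-(\psi_{\theta_n}-\psi)$ is additive, so

$$\mathcal K(D_n\mid D)+\mathcal K(D\mid D_n)=\langle\psi_{\theta_n}-\psi,D_n-D\rangle=o_P(n).$$

By Pinsker's inequality and Lemma A.3,

$$\sum_{ij}|(D_n)_{ij}-Q_{ij}|=o_P(n).\tag{A.7}$$

In $\langle\ddot\psi_{\theta_n},\mathbb I-D_n\rangle$, Condition (S) allows us to replace $\ddot\psi_{\theta_n}$ by $\ddot\psi_{\theta^\circ}$ at a cost of $o_P(n)$. By uniform integrability we may then truncate it at a large constant. For a bounded function the expression is $o_P(n)$ by (A.7) and (A.1). So this term of $J(\theta_n)$ is negligible.

For the other term keep $\rho$ fixed. By (A.4) and (S),

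$$\langle(s^T\dot\psi_{\theta_n}-F)^2,D_n\rangle\le O_P(n\rho^{2-m})+o_P(n),$$

where the $O_P$ term is uniform in $\rho$. Since $V^{1/2}$ is a seminorm dominated by the $L^2$-norm, it suffices to prove $V(F\mid D_n)=\int h^2d\pi+o_P(n)$ and then let $\rho\to\infty$.

On $A_\rho$ the difference $\psi_{\theta_n}-\psi$ is uniformly $o_P(1)$, so Lemma A.2(a) applies to $D_n$. Hence the residual $\hat h=F-\hat\alpha-\hat\gamma$ under $D_n$ has bounded components with probability tending to one. As $\hat h-h$ is additive, (A.7) gives

$$\langle\hat h^2,D_n\rangle=\langle\hat hh,D_n\rangle=\langle\hat hh,Q\rangle+o_P(n)=\langle h^2,Q\rangle+\zeta^T(\gamma-\hat\gamma)+o_P(n),$$

with $\zeta_j=\sum_iQ_{ij}h_{ij}$. By (A.3), $\|\zeta\|_1=O_P(\sqrt{nN})=o_P(n)$. By Chebyshev's inequality, $\langle h^2,Q\rangle=\int h^2d\pi+o_P(n)$. This proves $J(\theta_n)/n-I_n\to0$. The convergence is uniform on shrinking balls, since $\theta_n$ was arbitrary.

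*Conclusion.* With probability tending to one, $\ell$ is strictly concave on the ball of radius $1/\log n$ about $\theta^\circ$, and is smaller on its boundary than at its centre. This gives the local maximizer. If $\psi_\theta$ is affine, then $J=V$ is positive semidefinite everywhere, so this maximizer is global and unique. Part (b) follows from (A.6) and

$$U(\hat\theta)=U(\theta^\circ)-\int_0^1J(\theta^\circ+t[\hat\theta-\theta^\circ])\,dt\,(\hat\theta-\theta^\circ).\qquad\square$$

**A.3. Proofs of the Corollary and of Theorems 2 and 4.**

PROOF OF THE COROLLARY. Condition on the $Y_j$. By the strong law, (S) and (M) hold almost surely for large $n$, with a slightly larger $C_0$. It remains to show $I_n\to I$. By truncation we may replace $T$ by $F$, with $\rho$ fixed.

Let $h^\circ$ be the residual of $F$ under $P$, and $h=F-\alpha-\gamma$ its residual under $\pi$. Subtracting a fixed additive function from $F$ and using the strong law gives $\limsup n^{-1}\int h^2d\pi\le\int h^{\circ2}dP$. Conversely, $E[h^\circ\mid Y]=0$ and $\alpha$ is bounded, so

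$$\frac1n\Big|\int h^\circ(h-F)\,d\pi\Big|\le C\int\Big|\frac1n\sum_jh^\circ(x,Y_j)p(x\mid Y_j)\Big|\,\nu_X(dx).$$

For almost every $x$ the summands are centered, because $E[h^\circ\mid X]=0$. The right side therefore tends to zero in mean, by the $L^1$ law of large numbers and dominated convergence. Thus $n^{-1}\int h^\circ h\,d\pi\to\int h^{\circ2}dP$ in probability, and the Cauchy–Schwarz inequality gives the matching lower bound. Now apply Theorem 1 along almost surely convergent subsequences. □

PROOF OF THEOREM 2. On $\{f\le s,\ g\le t\}$, a singular value decomposition and a rescaling give $\psi=\tilde z^T\tilde v$, with $\tilde z,\tilde v\in\mathbb R^r$ of norm at most $R=C\sqrt{st}$. Summing over $u\in\mathbb Z^r$ with $\|u\|_\infty\le R+1$,

$$\sum_ue^{\|\tilde z\|^2/2-\|\tilde z-u\|^2}\,e^{\|\tilde v\|^2/2-\|\tilde v-u\|^2}=e^{\psi}\sum_ue^{-2\|u-(\tilde z+\tilde v)/2\|^2}.$$

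The last sum lies between two positive constants depending only on $r$. This is (R) with $\delta=r/2$.

For (I), take a large constant $R$. Let $\mu_0$ be the restriction of $e^\beta\nu_X$ to $\{\|z\|\le R\}$. It is finite and not concentrated on a hyperplane. Consider the indices $j$ with $\|h_Y(y_j)\|\le R$ and $P\{\|h_X(X_j)\|\le R\}\ge1/2$. By (M) and $b>2$, they form a proportion close to one, and the covariance matrix of their $v$-values remains bounded below. For these indices $p_j\nu_X\ge c\mu_0$, with a constant $c>0$.

So $\pi$ dominates a multiple of a product measure. Under a product measure, the residual of $z^Tsv$ is $(z-Ez)^Ts(v-Ev)$. This gives (I). □

PROOF OF THEOREM 4. Only $o_P(n)$ observations are discarded. Given the set of retained indices, the sample follows the same model with $\nu_X$ restricted, and (M) and (R) persist. Its measure $\pi'$ differs from $\pi$ by $o_P(n)$ in total variation.

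For fixed $\rho$, let $h$ and $h'$ be the residuals of $F$ under $\pi$ and $\pi'$. They are bounded and differ by an additive function. Hence $\int h^2d\pi=\int hh'\,d\pi$ and $\int h'^2d\pi'=\int hh'\,d\pi'$ differ by $o_P(n)$. So the trimmed information is $I_n+o_P(1)$.

Now take for $\rho$ a power of $\log n$ so large that $\pi'(A_\rho^c)=0$. Then $N\le C\rho^\delta$ by Lemma A.1, and the second error term in (A.5) is absent. The remainder is a power of $\log n$, and the rest of Appendix A.2 applies unchanged. □

**A.4. Proof of Theorem 3.** In part (a) take $r=2$. In both parts put $q=r/(2\delta)$, and write $x=(z,z')$ and $y=(v,v')$ in $\mathbb R^r\times\mathbb R$. The model in (a) is $\psi_\theta=z^Tv+\theta z'v'$ with $\theta^\circ=0$. In (b) it is $x^T\theta y$ with $\theta^\circ=\operatorname{diag}(1,\dots,1,0)$, and $q=1$.

In either case $\psi=z^Tv$, and one component of the score is $U'=\langle z'v',\mathbb I-D\rangle$. Take $f=(1+\|z\|)^q+|z'|$, and define $g$ likewise. Condition (R) holds with exponent $\delta$ by the proof of Theorem 2. Since $J=O_P(n)$ near $\theta^\circ$, it suffices to construct $P$ such that $U'$ exceeds a power of $n$ greater than $1/2$.

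Choose $0<\tau<\sigma$ with

$$\sigma(1+m/\delta)<1,\qquad\sigma+\tau(2+m/\delta)<1,\qquad\sigma+\tau(1+1/\delta)>\tfrac12.\tag{A.8}$$

The values $\sigma=\delta/(m+\delta)$ and $\tau=\sigma m/(m+2\delta)$ give equality in the first two relations. They satisfy the third exactly when $m<m^*(\delta)$. So slightly smaller values will do.

*A network of cubes.* Two axis-parallel cubes with disjoint interiors may be *linked* if they have touching faces with a common centre. Links are directed from a tail to a head.

Fix an odd $M\ge7$. A *module* is a cube with two opposite faces designated as entry and exit. A module of level 0 is an undivided cube of side $\log n$, called a *gate*. A module of level $t+1$ is divided into $M^r$ subcubes, indexed by $(i_1,\dots,i_r)$, with the entry at $i_1=1$. Put

$$\mathcal C_+=\{i_1=1\}\cup\{i_1<M,\ i_2\equiv1\},\qquad\mathcal C_-=\{i_1=M\}\cup\{i_1>1,\ i_2\equiv3\},$$

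with congruences modulo 4. Link $\mathcal C_+$ along a spanning tree directed away from the subcube at the centre of the entry. Link $\mathcal C_-$ along a spanning tree directed towards the subcube at the centre of the exit.

At least $M^r/4$ subcubes remain, each lying between a cube of $\mathcal C_+$ and a cube of $\mathcal C_-$. Make each of them a module of level $t$, and link its entry and exit to these two neighbours. This is possible because $M$ is odd.

Take a module with $G\asymp n^\sigma$ gates. Its side $R_2$ satisfies $G\le R_2^r\le G^{1+\epsilon}\log^rn$, where $\epsilon$ is arbitrarily small if $M$ is large.

Next take a cube centred at the origin whose side $R_1\asymp n^{\tau/r}\log n$ is an odd multiple of $\log n$, and divide it into cubes of side $\log n$. Through these, run a self-avoiding *path* of $L\asymp n^\tau$ links from the centre of the right face to the centre of the left face. Let the path snake through the layers above the central cube, which stays empty.

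In a grid of mesh $R_2$, the cell at the origin holds this cube, flanked on the right and left by two cubes of side $(R_2-R_1)/2$. The cell above holds the module, with its entry on the left. The four cells to the right and left of these two are undivided cubes. Link these six cubes so as to lead from the exit of the module, through the path, to its entry.

Each gate now lies on exactly one directed cycle, which has $O(\log n)$ links outside the path. Delete all cubes on no such cycle. Without its gates the network is a tree. Call the links of this tree *heavy*, and let $G_e$ be the number of cycles through a link $e$.

*The distribution.* Each undivided cube $c$, with centre $z_c$ and side $2\varrho_c$, gives an atom $(z_c,z_c')$ of $X$. Here $z_c'=\pm R_1^q$ alternates along the path and is zero elsewhere.

Each link $e$ from $c$ to $c'$ gives an atom $(v_e,v_e')$ of $Y$. The point $v_e$ is the common face centre, moved by $\log2/(\varrho_c+\varrho_{c'})$ towards $c'$. We set $v_e'=z'_{c'}$ on the path and $v'_e=0$ elsewhere. This atom has probability $n_e/n$, where, with $H=\log^5n$,

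$$n_e=\begin{cases}HGL&\text{on the path},\\ HG_e&\text{on the other heavy links},\\ 1/\log n&\text{on the two links of a gate}.\end{cases}$$

Carry out this construction for a rapidly increasing sequence of values of $n$, called *stages*. Add a finite *core* in the unit ball of $\mathbb R^{r+1}$ which contains 0 and spans the space. Its points are atoms of $X$ (with $\varrho=0$) and of $Y$, and they share the remaining mass of $Y$. Define

$$p(c\mid y)\propto W(c,y)=\exp\big[-\tfrac12(\|v-z_c\|^2-\varrho_c^2)\big].$$

The log-odds ratio function is $z^Tv$, and the core makes $I$ positive definite.

At stage $n$, call the core and the earlier stages *old*. Choose $n$ so large that all old cubes and points lie in the cube of side $\frac12\log n$ about the origin. We also require that the number of old atoms, and the values of $|z'v'|$ and $|\log W|$ on old pairs, be at most $\log n$. Let the later stages have total $Y$-mass $o(1/n)$.

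At a link, the weights $W$ of head and tail are bounded above and below by positive constants, and their ratio is $2:1$. The two cubes contain the cube of side $\log n$ about their common face centre. Also $W(c,y)\le e^{-d^2/2}$ if $v$ has distance $d>0$ from the ball inscribed in $c$. Hence, if $c$ is not an end of the link $y$ and $n$ is the later of their stages,

$$W(c,y)\le e^{-(\log n)^2/32}.\tag{A.9}$$

Nonincident pairs thus contribute a finite amount to $Ef^{2m}+Eg^{2m}$. The incident pairs of stage $n$ contribute at most

$$\frac Cn\big(HGL^2R_1^{2qm}+HG\,R_2^{2qm}\log n\big).$$

By (A.8), this is at most a negative power of $n$ when $\epsilon$ is small. So (M) holds with $a=b=2m$.

*Fitting the network.* Draw a sample of size $n$. Regard an observation at a link as a trial, and call it a success if the head is drawn. With probability tending to one:

1. No later stage is observed, old values of $Y$ produce old values of $X$, and every trial produces an end of its link.
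2. The number $k_e$ of trials lies in $[n_e/2,2n_e]$ on every heavy link, and is at most $\log n$ on every link of a gate.
3. On every heavy link, the number $S_e$ of successes satisfies $|S_e/k_e-2/3|\le C\sqrt{\log n/n_e}$.

Conditionally on the $Y_i$ and on event 1, the trials are independent with success probability $2/3$.

Call a gate *degenerate* if it is drawn in none or all of the trials on its links. Set such gates aside, together with their trials. To the rest fit the paired comparison model

$$\operatorname{logit}\hat p_e=\log2+a_{\mathrm{head}}-a_{\mathrm{tail}}.$$

Finite maximum likelihood estimates exist when the directed graph of wins is strongly connected [6]. This holds here, since both outcomes occur on every heavy link and every remaining gate has won and lost.

Put $\xi_e=S_e-k_e\hat p_e$, and $\xi_e=0$ at degenerate gates. The likelihood equations say that $\xi$ is a circulation. So $\xi_e$ is the sum of the currents through the gates whose cycles contain $e$. The current through a gate with trial counts $k_1,k_2$ is at most $\min(k_1,k_2)$ in absolute value. Thus $|\xi_e|\le G_e\log n$, and on heavy links

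$$|\hat p_e-\tfrac23|\le C\sqrt{\log n/n_e}+2G_e\log n/n_e.$$

This is $O(1/(L\log^2n))$ on the path, because $G\ge L$, and $O(1/\log^2n)$ elsewhere. Summing along the cycles shows that we may take $a_c=O(1/\log n)$ for all cubes other than gates. For a nondegenerate gate the fitted count lies in $[1,k_1+k_2-1]$, so $a_c=O(\log\log n)$.

Consider a gate with $k_1=k_2=1$. If the two outcomes differ, it is degenerate. If they agree, conservation forces the two fitted probabilities to be equal, and hence to be $2/3+o(1)$. The current is then $1/3+o(1)$ after two successes and $-2/3+o(1)$ after two failures. The leading term has mean

$$\tfrac49\cdot\tfrac13-\tfrac19\cdot\tfrac23=\tfrac2{27}.$$

By Chebyshev's inequality there are $(1+o_P(1))G/\log^2n$ such gates. All other gates together carry current at most $\sum k_1k_2(k_1+k_2-2)$, whose mean is at most $2G/\log^3n$. Therefore every link of the path carries the current

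$$\xi=\big(\tfrac2{27}+o_P(1)\big)G/\log^2n.\tag{A.10}$$

*Passing to the exact fit.* Put $e^{a_c}=0$ for a gate that is never drawn, and $e^{a_c}=n^{20}$ for any other degenerate gate. We define a scaling $\Gamma$ of the matrix $(W(X_i,Y_j))$.

A row belonging to a cube $c$ of stage $n$ gets the factor $e^{a_c}$, divided by the number of times $c$ was drawn. A column belonging to a link gets the reciprocal of $\sum_cW(c,Y_j)e^{a_c}$, summed over the two ends. Old rows and columns get the factors which make the old block doubly stochastic. Since $|\log W|\le\log n$ on that block, all factors can be taken in $[n^{-C},n^C]$.

By (A.9) and the likelihood equations, the totals of $\Gamma$ differ from one by $O(n^{-19})$ altogether. Every positive $n\times n$ matrix is $(n,1)$-covered, and $|z'v'|\le n$ on the sample. Lemma A.2(b) therefore gives

$$U'=\langle z'v',\mathbb I-\Gamma\rangle+o(1).$$

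Conditionally, the old block is a sample from an association model with at most $\log n$ distinct design points. By Lemmas A.1 and A.3 and by (A.1), it contributes $O_P(\sqrt n\log^2n)$. Each link of the path contributes $v_e'(z'_{\mathrm{head}}-z'_{\mathrm{tail}})\xi=2R_1^{2q}\xi$. All remaining entries contribute $o(1)$. With (A.10),

$$U'=\big(\tfrac4{27}+o_P(1)\big)\frac{GLR_1^{2q}}{\log^2n}+O_P(\sqrt n\log^2n).$$

The first term is of order $n^{\sigma+\tau(1+1/\delta)+o(1)}$, and the exponent exceeds $1/2$ by (A.8). □
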